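# Limits of preconditioning for stochastic Galerkin problems: Block-diagonal methods are optimal up to a power

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when stochastic Galerkin systems for diffusion problems can be solved robustly by means of deterministic solves. Fix the stochastic approximation space and the admissible dependence of the coefficient on the parameters. Let $\kappa_*$ be the best condition number that an element-wise comparison guarantees for a block-diagonal preconditioner in any stochastic basis. We prove that every method built from deterministic solves needs a number of steps that grows like a power of $\kappa_*$. Hence a robust method of this kind exists if and only if a robust block-diagonal preconditioner exists. For arbitrary algorithms, we show that a large $\kappa_*$ makes the systems as hard as general dense linear systems. For lognormal coefficients with standard deviation parameter $\sigma$ and Hermite polynomials of large degree $p$, the optimal number of steps is $\exp(\Theta(\sigma\sqrt p))$. Thus no such method is robust in the degree, however small the variance, and mean-based preconditioning is optimal up to the constant in the exponent.

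## 1. Introduction

A stochastic Galerkin discretization couples one deterministic problem for each basis polynomial. Most solvers assume that the deterministic problems are cheap and use them to precondition the coupled system. Examples are the mean-based preconditioner [11], the Kronecker product preconditioner [15], and hierarchical and truncated block Gauss–Seidel methods [1, 13]. Kubínová and Pultarová [5] showed that guaranteed spectral bounds follow from comparing small stochastic matrices element by element. These bounds deteriorate as the coefficient moves away from its mean. The lognormal case is particularly difficult; see, e.g., [12, 16]. It is natural to ask whether a better use of deterministic solves could remove the deterioration.

The analyses in these works give upper bounds. The closest negative result that we know is due to Ernst and Ullmann [3]: for complete polynomials, no change of the stochastic basis decouples the system exactly. This does not exclude a good approximate decoupling, and it says nothing about other preconditioners. In a different setting, Kyng and Zhang [6] proved that certain two-component Laplacians on general graphs are as hard as general linear systems.

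In this paper, we show that the element-wise criterion of [5], optimized over the stochastic basis, is also necessary. If it fails, then three laminates of admissible materials form a certificate of failure, which we call an obstruction. An obstruction yields a lower bound on condition numbers, a lower bound on the number of deterministic solves, and a reduction from dense linear systems. The first two bounds are unconditional. We then construct obstructions of exponential strength for lognormal coefficients.

Several ingredients are adapted from elsewhere. The obstruction is a quantitative form of the classical fact that subspaces have a common adapted basis exactly when they generate a distributive lattice [10, Chapter 1]. The three edge constraints in Section 4 are those of [6]. Section 4.2 uses the idea of the partial transpose test [9], and Section 4.3 follows the tradition of chain examples in [8].

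Section 2 describes the matrices and the methods, and states the main theorem. Section 3 relates block-diagonal preconditioning to obstructions. Section 4 turns obstructions into lower bounds. Section 5 treats lognormal and other coefficients.

We write $|v|_P=(v^TPv)^{1/2}$, and $\|E\|_P$ for the induced operator norm. Inequalities between symmetric matrices are in the Loewner order. The letters $c$ and $C$ denote positive absolute constants, except that $c$ also denotes a scalar diffusion coefficient where this is stated. Operation counts refer to real arithmetic.

## 2. Stochastic Galerkin matrices

### 2.1. Local matrices

Let $D$ be a rectangle meshed by equal squares $\tau_j$. We use continuous bilinear elements with zero Dirichlet conditions. In Section 4.3, two opposite sides of $D$ are identified instead. The coefficient $a(x,\xi)$ is constant in $x$ on each element. Let $\Psi=(\Psi_1,\dots,\Psi_N)^T$ be an orthonormal basis of the stochastic space. The stochastic Galerkin matrix of $-\nabla\cdot a\nabla$ is

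$$
A=\sum_j W_j\otimes F^{(j)},\qquad W_j=\mathbb E\,[a|_{\tau_j}\Psi\Psi^T],
$$

where $F^{(j)}$ is the Laplace stiffness matrix of $\tau_j$. We call $W_j$ the *local matrices*. For an $\mathbb R^N$-valued finite element function $u$, the energy is

$$
\mathcal E(u)=\sum_j\int_{\tau_j}\left(|\partial_1u|_{W_j}^2+|\partial_2u|_{W_j}^2\right)dx .
$$

A *model* is a set $\mathcal W$ of symmetric positive definite $N\times N$ matrices. The class $\mathcal A(\mathcal W)$ consists of all matrices $A$ whose local matrices are positive multiples of members of $\mathcal W$. The multiples allow $a$ to carry an arbitrary positive deterministic factor $a_0(x)$.

**Example 2.1.** Let $\xi$ be standard Gaussian, and take the polynomials of degree at most $p$. The local matrix of $e^{b\xi}$ is $e^{b^2/2}W_b$, where

$$
|u|_{W_b}^2=\mathbb E\,u(\xi+b)^2 .
$$

The lognormal coefficients $a_0(x)e^{b(x)\xi}$ with $|b|\le\sigma$ give the model $\mathcal W_{\sigma,p}=\{W_b:|b|\le\sigma\}$.

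### 2.2. Block-diagonal preconditioners

Let $\kappa_*(\mathcal W)$ be the infimum of the numbers $\kappa$ for which there is an invertible $T$ with the following property. For every $W\in\mathcal W$, some diagonal matrix $D_W$ satisfies

$$
D_W\le T^TWT\le\kappa D_W. \tag{2.1}
$$

Summation over the elements, as in [5, Section 3], shows that $M=\sum_j(T^{-T}D_{W_j}T^{-1})\otimes F^{(j)}$ satisfies $M\le A\le\kappa M$. A solve with $M$ consists of changes of basis and $N$ independent scalar diffusion problems. Each of these can be solved in nearly linear time [14]. Mean-based preconditioning corresponds to $T=I$ with $D_W$ a multiple of $I$.

### 2.3. Methods based on deterministic solves

A symmetric positive definite $M$ is a *one-round preconditioner* if

$$
M^{-1}=\sum_iG_i\otimes Z_i\quad\text{with all } Z_i\in\mathbb R^{N_{\rm FE}\times N_{\rm FE}}\text{ symmetric}.
$$

The number of terms is arbitrary. This class contains the Kronecker product preconditioners and all preconditioners with $N$ diagonal blocks in any stochastic basis. It also contains all sums of exact or symmetric approximate deterministic solves applied in parallel.

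To cover sequential methods, call a maximal set of elements on which $a(x,\cdot)$ is the same function a *phase*. For a function $c$ that is constant on each phase, let $F(c)$ be the scalar stiffness matrix with coefficient $c$. Let $\mathcal K_0$ be the span of the $N$ spatial components of the right-hand side, and put

$$
\mathcal K_k=\mathcal K_{k-1}+\sum_cF(c)\mathcal K_{k-1}+F(c_k)^{-1}\mathcal K_{k-1},\qquad c_k>0 .
$$

A method takes at most $k$ *steps* if all components of its output lie in $\mathcal K_k$ for some $c_1,\dots,c_k$. These coefficients may depend on all the data, and linear combinations are free.

This covers Krylov methods with mean-based, Kronecker product, block Gauss–Seidel, hierarchical, or collocation preconditioners, when their building blocks are exact deterministic solves. For any $\kappa>\kappa_*$, block-diagonally preconditioned conjugate gradients halve the energy error in $O(N\sqrt\kappa)$ steps. Our main result is a converse.

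**Theorem 2.2.** *For every $N$ there is $\gamma>0$ such that the following holds for every model $\mathcal W$ of $N\times N$ matrices and every finite $\kappa$ with $1\le\kappa\le\kappa_*(\mathcal W)$.*

1. *For some $A\in\mathcal A(\mathcal W)$, every one-round preconditioner gives a condition number of at least $\gamma\kappa^\gamma$.*
2. *For some system with $A\in\mathcal A(\mathcal W)$, every method needs at least $\gamma\kappa^\gamma-1$ steps to reach relative energy error $1/2$.*
3. *Suppose the members of $\mathcal W$ have condition numbers at most $\chi_0$. Let $B\in\{0,1\}^{n\times n}$ be invertible with $n^3\|B^{-1}\|\le\gamma\kappa^\gamma$. Then there is $A\in\mathcal A(\mathcal W)$, on a square with $O(N^4n^2)$ elements, such that one solve with $A$ to relative energy error $(N\chi_0)^{-5}$ halves the residual of any system $Bd=b$. The reduction takes $O(N^6n^2)$ operations, given data that depend only on $\mathcal W$ and $\kappa$.*

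**Corollary 2.3.** *The following are equivalent: $\kappa_*(\mathcal W)<\infty$; one-round preconditioners achieve a uniformly bounded condition number on $\mathcal A(\mathcal W)$; a uniformly bounded number of steps halves the error on $\mathcal A(\mathcal W)$.*

## 3. Obstructions to spectral equivalence

Let $Q_1,\dots,Q_m$ be positive multiples of members of $\mathcal W$. We call

$$
\frac1m\sum_kQ_k\qquad\text{and}\qquad\Big(\frac1m\sum_kQ_k^{-1}\Big)^{-1}
$$

the *parallel* and the *series laminate* with *layers* $Q_k$. By repeating and rescaling layers, a laminate with fewer layers can be written with exactly $m$.

An *obstruction of strength $\delta$* consists of laminates $P_1,P_2,P_3$ and vectors $v_i,\varphi_i\in\mathbb R^N$ such that

$$
\sum_iv_i=\sum_i\varphi_i=0,\qquad |v_i|_{P_i}\le1,\qquad|\varphi_i|_{P_i^{-1}}\le1,\qquad|\varphi_1^Tv_2|=\delta. \tag{3.1}
$$

Let $\delta_m(\mathcal W)$ be the supremum of the strengths with $m$ layers. Taking equal $P_i$ and $v_3=\varphi_3=0$ shows that $\delta_m\ge1$. The matrix $(\varphi_i^Tv_j)$ has zero row and column sums, and its diagonal entries are at most $1$ in modulus. Therefore

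$$
|\varphi_i^Tv_j|\ge\delta-3\qquad(i\ne j). \tag{3.2}
$$

Laminates can be rescaled. Thus nonzero $v_i$ and vectors $\varphi_i$ with zero sums yield an obstruction of strength

$$
|\varphi_1^Tv_2|\Big/\max_i|v_i|_{P_i}|\varphi_i|_{P_i^{-1}}. \tag{3.3}
$$

**Example 3.1.** Let $\xi_1,\xi_2$ be independent and symmetric with unit variance, and take the basis $1,\xi_1,\xi_2$. Consider $a=a_0(1+\alpha_1\xi_1+\alpha_2\xi_2)$ with $|\alpha_1|+|\alpha_2|\le1-\eta$. The normalized local matrix is $\begin{pmatrix}1&\alpha^T\\ \alpha&I\end{pmatrix}$.

Let $P_1$ and $P_2$ correspond to $\alpha=(\eta-1,0)$ and $\alpha=(1-\eta,0)$. Let $P_3$ be the series laminate of $\alpha=(0,\pm(1-\eta))$, so that $P_3=\operatorname{diag}(2\eta-\eta^2,\,1,\,2\eta-\eta^2)$. Take

$$
v_1=(1,1,0),\quad v_2=(1,-1,0),\quad\varphi_1=(1,-1,0),\quad\varphi_2=(-1,-1,0),
$$

with $v_3$ and $\varphi_3$ determined by the zero sums. Then (3.3) gives $\delta_2\ge(8\eta)^{-1/2}$.

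The next theorem says that obstructions are the only reason why (2.1) can fail.

**Theorem 3.2.** *For every $N$ there is $C_N$ such that $\kappa_*(\mathcal W)\le(2\delta_m(\mathcal W))^{C_N}$ whenever $m\ge N^2$.*

The proof uses three lemmas. We write $\delta=\delta_m(\mathcal W)$ and assume that it is finite. The first lemma is an approximate distributive law.

**Lemma 3.3.** *Let $P_1,P_2,P_3$ be laminates, and let $v=y+w$ with $|v|_{P_1},|y|_{P_2},|w|_{P_3}\le1$. Then $v=y'+w'$ with*

$$
|y'|_{P_1+P_2}^2+|w'|_{P_1+P_3}^2\le9\delta^2 .
$$

*Proof.* The minimum of the left-hand side is $|v|_Q^2$, where $Q^{-1}=(P_1+P_2)^{-1}+(P_1+P_3)^{-1}$. Choose $\varphi$ with $|\varphi|_{Q^{-1}}=1$ and $\varphi^Tv=|v|_Q$.

The vectors $\alpha_i=P_i(P_1+P_2)^{-1}\varphi$, $i=1,2$, satisfy $\varphi=\alpha_1+\alpha_2$ and $|\alpha_i|_{P_i^{-1}}\le1$. Similarly, $\varphi=\beta_1+\beta_3$ with $|\beta_i|_{P_i^{-1}}\le1$. The triples $(v,-y,-w)$ and $\frac12(\alpha_1-\beta_1,\alpha_2,-\beta_3)$ satisfy the first three conditions in (3.1). Exchanging the indices $1$ and $2$ gives $|\alpha_2^Tv|\le2\delta$. Hence $\varphi^Tv\le1+2\delta\le3\delta$. ∎

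For scaled members $Q_1,\dots,Q_k$ of $\mathcal W$, put

$$
U=\sum_lQ_l,\qquad J=\Big(\sum_lQ_l^{-1}\Big)^{-1},\qquad\theta(Q_1,\dots,Q_k)=\lambda_{\max}(U^{-1}J).
$$

Note that $J\le U$. Set $\Gamma=60N\delta^2$.

**Lemma 3.4.** *If $k<m$ and $W\in\mathcal W$, then for some $t>0$*

$$
\theta(Q_1,\dots,Q_k,tW)\ge\Gamma^{-4N}\theta(Q_1,\dots,Q_k).
$$

*Proof.* Choose coordinates in which $U=I$ and $W=\operatorname{diag}(\omega_1,\dots,\omega_N)$ with $\omega_1\ge\dots\ge\omega_N$. Let $i$ maximize $\Gamma^iJ_{ii}$, and put $\rho=J_{ii}\le1$. Then $J_{ll}\le\rho/\Gamma$ for $l>i$, and $J_{ll}\le\Gamma^N\rho$ for all $l$. In particular, $\theta(Q_1,\dots,Q_k)\le N\Gamma^N\rho$.

Set $t=1/\omega_i$ and $s=\Gamma^{N+1}$. Since $st\omega_l\ge s$ for $l\le i$, the trace of $(U+stW)^{-1}J$ is at most $N\rho/\Gamma$. Thus

$$
J\le(N\rho/\Gamma)(U+stW). \tag{3.4}
$$

Let $J'=(J^{-1}+(tW)^{-1})^{-1}$. We claim that $|e_i|_{J'}^2\ge\rho/s$. Otherwise $e_i=y+w$ with $|y|_J^2+|w|_{tW}^2<\rho/s$. Lemma 3.3 then applies to

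$$
P_1=(U+tW)/2,\qquad P_2=(s/\rho)J,\qquad P_3=stW .
$$

By (3.4), the resulting splitting $e_i=y'+w'$ gives

$$
\sqrt\rho=|e_i|_J\le|y'|_J+|w'|_J\le3\delta\sqrt{\rho/s}+3\delta\sqrt{2N\rho/\Gamma}<\sqrt\rho .
$$

This contradiction proves the claim. Since $|e_i|^2_{U+tW}=2$, the new value of $\theta$ is at least $\rho/(2s)$. The lemma follows because $2N\Gamma^{2N+1}\le\Gamma^{4N}$. ∎

**Lemma 3.5.** *A finite model contains $W_1,\dots,W_{N^2}$, not necessarily distinct, such that $\|E\|_W\le N^2\max_k\|E\|_{W_k}$ for all $W\in\mathcal W$ and all matrices $E$.*

*Proof.* Consider the functionals $E\mapsto\psi^TEu$ with $|u|_W\le1$ and $|\psi|_{W^{-1}}\le1$ for some $W\in\mathcal W$. They form a compact set that spans a space of dimension $N^2$. Choose $N^2$ of them whose determinant has maximal modulus. By Cramer's rule, every other one is a combination of these with coefficients in $[-1,1]$. ∎

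*Proof of Theorem 3.2.* We may assume that $\mathcal W$ is finite. Indeed, normalize the columns of $T$ in the norm of a fixed member $W_0$. Then (2.1) for $W_0$ confines $T$ to a compact set of invertible matrices, and (2.1) is a closed condition for every other member. So $\kappa_*(\mathcal W)$ is the supremum over finite subsets.

We use induction on $N$, the case $N=1$ being trivial. Take $W_1,\dots,W_{N^2}$ from Lemma 3.5. Starting from $\theta(W_1)=1$, Lemma 3.4 provides multiples $Q_k=t_kW_k$ with $\theta=\theta(Q_1,\dots,Q_{N^2})\ge\Gamma^{-4N^3}$.

Choose $e$ with $|e|_U=1$ and $|e|_J^2=\theta$, and put $\varphi=Je/\theta$. Then $E=e\varphi^T$ is a projection. Since $J\le Q_k\le U$,

$$
\|E\|_{W_k}=|e|_{Q_k}|\varphi|_{Q_k^{-1}}\le|e|_U|\varphi|_{J^{-1}}=\theta^{-1/2}.
$$

By Lemma 3.5, both $E$ and $I-E$ have norm at most $\beta=1+N^2\Gamma^{2N^3}$ for every $W\in\mathcal W$.

Let $\mathcal W'$ consist of the restrictions of the forms in $\mathcal W$ to $H=\ker E$. Let $P'$ be a laminate of $\mathcal W'$, and let $P$ be the corresponding laminate of $\mathcal W$. Then

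$$
|v|_P\le|v|_{P'}\quad(v\in H),\qquad|(I-E)u|_{P'}\le\beta|u|_P\quad(u\in\mathbb R^N).
$$

This is immediate for parallel laminates. For series laminates, it follows from the formula $|u|_P^2=\min\{m\sum_k|u_k|^2_{Q_k}:\sum_ku_k=u\}$. Composing the functionals of an obstruction for $\mathcal W'$ with $(I-E)/\beta$ now gives one for $\mathcal W$. Hence $\delta_m(\mathcal W')\le\beta\delta$.

Finally, the ratio of $|u|_W^2$ to $|Eu|_W^2+|(I-E)u|_W^2$ lies in $[1/(2\beta^2),2]$. Adjoining $e$ to a basis of $H$ yields

$$
\kappa_*(\mathcal W)\le4\beta^2\kappa_*(\mathcal W')\le4\beta^2(2\beta\delta)^{C_{N-1}}.
$$

Since $\beta$ is bounded by a power of $2\delta$ depending only on $N$, the induction is complete. ∎

The *contrast* of an obstruction is the least $\chi$ such that $Q\le\chi Q'$ for any two of its $3m$ layers. It can be controlled as follows.

**Lemma 3.6.** *Suppose the members of $\mathcal W$ have condition numbers at most $\chi_0$. An obstruction of strength $\delta\ge6$ can be replaced by one of strength $\delta/\sqrt2$ and contrast at most $m^2\chi_0^4$.*

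*Proof.* Normalize so that $I\le W\le\chi_0I$ on $\mathcal W$, and write the layers as $t_kW_k$. In a parallel laminate, raise each $t_k$ to at least $\max_lt_l/(m\chi_0)$. In a series laminate, do the same with the reciprocals. Each laminate changes by a factor of at most $2$, so rescaling gives strength $\delta/\sqrt2>4$. The weights within one laminate now differ by a factor of at most $m\chi_0$.

By (3.2), $|v_j|_{P_i}\ge1\ge|v_j|_{P_j}$ for $i\ne j$. Thus $\lambda_{\max}(P_i)\ge\lambda_{\min}(P_j)$. Any two weights therefore differ by a factor of at most $m^2\chi_0^3$. ∎

## 4. Lower bounds for preconditioners and solvers

Fix an obstruction with $m$ layers, strength $\delta$, and contrast $\chi$. The bounds on condition numbers, steps, and mesh sizes in this section do not depend on $N$.

### 4.1. Networks

After a change of sign, $\varphi_1^Tv_2=-\delta$. Put $X=\varphi_2/\delta$ and $Y=-\varphi_1/\delta$, regarded as linear functionals. Then $Y(v_2)=1$, $|X(v_1)|\ge1-3/\delta$, and

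$$
\delta|Y(u)|\le|u|_{P_1},\qquad\delta|X(u)|\le|u|_{P_2},\qquad\delta|X(u)-Y(u)|\le|u|_{P_3}. \tag{4.1}
$$

A *network* is a subgraph of the grid $\{0,\dots,\ell_1\}\times\{0,\dots,\ell_2\}$, possibly periodic in the first direction, whose edges have types $1$, $2$, or $3$. It contains all interior vertices, and each edge has an interior endpoint. Its boundary vertices are called *fixed*.

A *state* assigns a pair $(x_z,y_z)$ of numbers to each vertex $z$. Its *violation* on an edge of type $1$, $2$, or $3$ is $|\Delta y|$, $|\Delta x|$, or $|\Delta x-\Delta y|$, respectively, where $\Delta$ is the difference along the edge. The state is *exact* if all violations vanish.

We realize a network as a diffusion problem. Let $D$ consist of unit *blocks* indexed by $\{1,\dots,2\ell_1-1\}\times\{1,\dots,2\ell_2-1\}$, with the first index taken modulo $2\ell_1$ in the periodic case. Divide each block into $m\times m$ elements, and let $S$ be one of the layers.

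- An interior vertex $z$ has the *node block* $2z$, with local matrix $\chi S$.
- An edge $zz'$ of type $i$ has the block $z+z'$, filled with the layers of $P_i$. The layers run along the edge for a parallel laminate and across it for a series laminate.
- All other blocks are *void*, with local matrix $S/(m^2\chi)$.

The resulting matrix belongs to $\mathcal A(\mathcal W)$. For an interior vertex, let $u_z$ be the mean of $u$ over the node block, and let $\nu_z$ be the spatial vector representing this mean. A fixed vertex corresponds to a side of an edge block lying on $\partial D$. We consider only functions that are constant on each such side, and call this constant $u_z$.

**Lemma 4.1.**

*(a) For every such $u$, the squared violations of the state $(X(u_z),Y(u_z))$ sum to at most $C\delta^{-2}\mathcal E(u)$.*

*(b) For an exact state with entries bounded by $\rho$, there is a finite element function $u^*$ with $u^*_z=x_zv_1+y_zv_2$ and $\mathcal E(u^*)\le C\ell_1\ell_2\rho^2$. It vanishes at all boundary mesh nodes outside the sides of the fixed vertices.*

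*Proof.* (a) Use coordinates $(s,t)\in[0,1]^2$ in an edge block of type $i$, with $s$ along the edge. Let $Q(t)$ be the harmonic mean of the local matrices on the line at height $t$. Then $\int Q(t)\,dt=P_i$ and $Q(t)\le\chi S$. The energy of the block is at least

$$
\int_0^1|u(1,t)-u(0,t)|^2_{Q(t)}\,dt .
$$

By the trace and Poincaré inequalities, the integral of $|u-u_z|^2_{\chi S}$ over a side of a node block is at most $C$ times the energy of that block. Hence $|u_{z'}-u_z|^2_{P_i}$ is at most $C$ times the energy of the edge block and its adjacent node blocks. Sum over the edges and use (4.1).

(b) Take $u^*$ constant on node blocks. Along an edge of type $i$, the difference $\Delta u^*$ is a multiple of $v_i$ with coefficient at most $2\rho$ in modulus. Interpolate it by the energy-minimizing function of $s$ alone. This function is linear on each element and has energy $|\Delta u^*|^2_{P_i}\le4\rho^2$. Edge blocks meet each other only at corners of node blocks, so the definition is consistent. Set all remaining nodal values to zero.

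Since $S\le\chi Q$ for every layer $Q$, all nodal values have $S$-norm at most $C\sqrt\chi\rho$. Each void block therefore has energy at most $C\rho^2$. ∎

### 4.2. One-round preconditioners

**Theorem 4.2.** *There is $A\in\mathcal A(\mathcal W)$, with $15m^2$ elements, such that every one-round preconditioner gives a condition number of at least $c\delta^2$.*

*Proof.* Take a path with two interior vertices $z_1,z_2$, fixed ends, and edges of types $1,3,2$ in this order. Define

$$
f_1=Y\otimes\nu_{z_1},\quad f_2=X\otimes\nu_{z_2},\quad g_1=X\otimes\nu_{z_1},\quad g_2=Y\otimes\nu_{z_2}.
$$

By Lemma 4.1(a), the vectors $f_1$, $f_2$, and $g_1+g_2-f_1-f_2$ have $A^{-1}$-norms at most $C/\delta$. So does $g_1+g_2$. The state with values $(1,0)$ at $z_1$, $(0,-1)$ at $z_2$, and zero at the ends is exact. Lemma 4.1(b) gives $g_2^Tu^*=-1$ and $\mathcal E(u^*)\le C$. Thus $|g_2|^2_{A^{-1}}\ge c$.

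Scale $M$ so that $A^{-1}\le M^{-1}\le\kappa A^{-1}$. The symmetry of the matrices $Z_i$ allows us to exchange the two spatial factors:

$$
g_1^TM^{-1}g_2=f_2^TM^{-1}f_1 .
$$

Consequently,

$$
c\le|g_2|^2_{M^{-1}}\le|g_1+g_2|^2_{M^{-1}}-2f_2^TM^{-1}f_1\le C\kappa\delta^{-2}.\qquad∎
$$

The same proof applies on every uniform refinement of this mesh.

### 4.3. The number of deterministic solves

**Theorem 4.3.** *There is a system with $A\in\mathcal A(\mathcal W)$, on a periodic strip with $24m^2\lceil\delta\rceil$ elements, on which every method needs at least $c\delta/m^6-1$ steps to reach relative energy error $1/2$.*

We construct a strip along which the coupled system transmits a signal without decay, while every scalar problem damps it at a fixed rate.

We may assume that $\delta\ge6$. Put $n=\lceil\delta\rceil$, and take the grid with $\ell_2=2$ and period $\ell_1=4n$. Its middle row consists of $n$ copies of four consecutive vertices $z_1,z_2,z_3,z_4$. The horizontal edge $z_3z_4$ has type $1$, and all other horizontal edges of the middle row have type $3$. The vertex $z_1$ is joined to the top row by an edge of type $1$. The vertices $z_3$ and $z_4$ are joined to it by edges of type $2$.

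A *period* of $D$ consists of eight columns of blocks, beginning with the edge block to the left of $z_1$. It contains $q=O(m^2)$ mesh nodes. Every admissible scalar coefficient $c$ is constant on the node blocks, constant on the void blocks, and constant on all copies of each layer.

The discrete Fourier transform over the periods turns $F(c)$ into multiplication by a $q\times q$ matrix $\widehat F_c(\zeta)$, evaluated at $\zeta^n=1$. The entries of this matrix are Laurent polynomials of degree at most one.

**Lemma 4.4.** *For every positive coefficient $c$, the determinant of $\widehat F_c(\zeta)$ has no zero with $\big|\log|\zeta|\big|<1/(Cm^4)$.*

*Proof.* We work on the infinite periodic strip. For $t>0$, let $Z_t$ be the union of the closed elements with $c\ge t$. We first show that any path of mesh edges in $Z_t$ that crosses a period is connected to the Dirichlet boundary within $Z_t$. The connection uses only this period and its two neighbors.

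This is clear if the void blocks belong to $Z_t$ and the path meets one, because every void block touches the boundary. Otherwise each edge of the path is a side of a non-void element of $Z_t$. In the columns of $z_2$ and of the edge $z_3z_4$, only the middle block is not void. Crossing the first of these columns shows that the node blocks belong to $Z_t$. Crossing the second shows that all layers of $P_1$ belong to $Z_t$ in the series case, and that at least one does in the parallel case. In either case, $Z_t$ connects the node block of $z_1$ to the boundary through the edge of type $1$ above it. The path meets this node block on leaving the first column of the period, which proves the assertion.

Now consider periods $0,1,2$. For a mesh edge $e$ of period $1$, let $c_e$ be the largest coefficient of an adjacent element. Call $e$ *good* if it is connected to the Dirichlet boundary within $Z_{c_e}$ in these three periods. No path of edges that are not good crosses period $1$, since its edge of least weight would be good.

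Let $V$ consist of the mesh nodes on or to the left of the left end of period $1$, together with those reachable from that end through edges that are not good. Then $V$ does not meet the right end, and every edge leaving $V$ is good.

The scalar energy on an element is equivalent to $c$ times the sum of the squared differences along its sides. There are $O(m^2)$ edges leaving $V$. Each is connected to the boundary by $O(m^2)$ edges of at least its own weight. Thus, for any scalar finite element function $u$, the function obtained by setting its nodal values outside $V$ to zero satisfies

$$
\text{energy on periods }0,1,2,\dots\ \le\ Cm^4\times\text{energy of }u\text{ on periods }0,1,2. \tag{4.2}
$$

The matrix $\widehat F_c(\zeta)$ is positive definite for $|\zeta|=1$, and its singular points occur in pairs $\zeta,1/\bar\zeta$. Such a pair, labelled so that $|\zeta|<1$, gives a nonzero solution $u$ of the homogeneous equation whose modulus is multiplied by $|\zeta|$ in each period. Let $E>0$ be its energy on periods $0,1,2,\dots$. This solution minimizes the energy for its values at the left end of period $0$. By (4.2), $E\le Cm^4(1-|\zeta|^6)E$, and the lemma follows. ∎

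We also need Bernstein's inequality for rational functions [2]. Let $t$ have poles $a_l$ in the extended plane, counted with multiplicity, none of them on the unit circle. Then

$$
|t'(\zeta)|\le\max_{|\omega|=1}|t(\omega)|\sum_l\frac{\big||a_l|^2-1\big|}{|a_l-\zeta|^2}\qquad(|\zeta|=1), \tag{4.3}
$$

where a pole at infinity contributes $1$.

*Proof of Theorem 4.3.* For a function $u$, let $s_j$ be the value of $X(u_{z_1})$ in period $j$. Following the edges from one copy of $z_1$ to the next bounds $|s_{j+1}-s_j|$ by a sum of eight violations. Lemma 4.1(a) gives

$$
\sum_j|s_{j+1}-s_j|^2\le C\delta^{-2}\mathcal E(u). \tag{4.4}
$$

Take the right-hand side $f=X\otimes\nu_{z_1}$ in period $0$, so that $f^Tu=s_0$. The state with value $(1,0)$ at all $z_1,z_2$, value $(0,-1)$ at all $z_3,z_4$, and zero at the fixed vertices is exact. By Lemma 4.1(b),

$$
|A^{-1}f|_A^2\ge(f^Tu^*)^2/\mathcal E(u^*)\ge c/n .
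$$

An approximation $u$ with relative energy error at most $1/2$ satisfies $f^Tu\ge\frac12|A^{-1}f|_A^2$ and $|u|_A\le\frac32|A^{-1}f|_A$. Hence

$$
s_0^2\ge c\,\mathcal E(u)/n>0. \tag{4.5}
$$

Suppose that the components of $u$ lie in $\mathcal K_k$. By induction and Cramer's rule, their Fourier transforms are Laurent polynomials of degree $O(q(k+1))$ divided by $\prod_{l\le k}\det\widehat F_{c_l}(\zeta)$. The same holds for the transform $\widehat s(\zeta)=\sum_js_j\zeta^j$, which we regard as this rational function.

Put $t(\zeta)=(\zeta-1)\widehat s(\zeta)$ and $T=\max_{|\zeta|=1}|t(\zeta)|$. Lemma 4.4 and (4.3) give

$$
|t'|\le\Lambda T\ \text{ on the unit circle},\qquad\Lambda=Cm^6(k+1).
$$

If $n<4\pi\Lambda$, the theorem follows. Otherwise let

$$
\|t\|^2=\frac1n\sum_{\zeta^n=1}|t(\zeta)|^2=\sum_j|s_{j+1}-s_j|^2 .
$$

Since $|t|\ge T/2$ on an arc of length $1/\Lambda$, we have $T^2\le C\Lambda\|t\|^2$. Since $t(1)=0$, we also have $|\widehat s|\le C\Lambda T$ on the circle.

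Now write $s_0=n^{-1}\sum_{\zeta^n=1}\widehat s(\zeta)$. The terms with $|\arg\zeta|\le1/\Lambda$ contribute at most $CT$. By the Cauchy–Schwarz inequality, the remaining terms $t(\zeta)/(\zeta-1)$ contribute at most $C\sqrt\Lambda\|t\|$. With (4.4), this gives

$$
s_0^2\le C\Lambda\|t\|^2\le C\Lambda\delta^{-2}\mathcal E(u).
$$

Comparison with (4.5) yields $\Lambda\ge c\delta^2/n\ge c\delta$, as required. ∎

### 4.4. Arbitrary algorithms

An algorithm may also exploit the geometry of the mesh, as a banded factorization would on the strip. The next theorem places no restriction on the algorithm.

**Theorem 4.5.** *Let $B\in\{0,1\}^{n\times n}$ be invertible, with $Cn^3\|B^{-1}\|\le\delta$. There is $A\in\mathcal A(\mathcal W)$, on a square with $(2n+1)^2m^2$ elements, with the following property. For every $b$, one solve with $A$ to relative energy error $1/(\chi\sqrt m)$ yields $\tilde d$ with $\|B\tilde d-b\|\le\|b\|/2$. Given the obstruction, the remaining work is $O(N^2m^2n^2)$.*

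*Proof.* Take $\ell_1=\ell_2=n+1$. For $1\le i,j\le n$, give the edge from $(j-1,i)$ to $(j,i)$ type $3$ if $B_{ij}=1$ and type $1$ otherwise. The edge from $(n,i)$ to $(n+1,i)$ has type $1$. Vertical edges between interior vertices have type $2$.

Prescribe the pair $(0,0)$ at $(0,i)$ and the pair $(0,b_i)$ at $(n+1,i)$. With $d=B^{-1}b$, the values

$$
x_{(j,i)}=\sum_{l\le j}d_l,\qquad y_{(j,i)}=\sum_{l\le j}B_{il}d_l
$$

at the interior vertices complete an exact state bounded by $\sqrt n\|d\|$. Lemma 4.1(b) gives $\mathcal E(u^*)\le Cn^3\|d\|^2$.

Let $g$ agree with $u^*$ at the boundary mesh nodes and vanish at the others. It depends only on $b$ and the obstruction. All local matrices are at most $\chi S$, and $|v_2|_S^2\le\chi$. Therefore $\mathcal E(g)\le Cm\chi^2\|b\|^2$.

Minimizing $\mathcal E(g+w)$ over functions $w$ with zero boundary values is a linear system with the matrix $A$. Its solution has energy at most $\mathcal E(g)$. A solve to the stated accuracy thus gives $u=g+w$ with

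$$
\mathcal E(u)\le\mathcal E(u^*)+\mathcal E(g)/(m\chi^2)\le Cn^3\|d\|^2 .
$$

Put $\tilde d_j=X(u_{(j,1)})-X(u_{(j-1,1)})$. Sum the increments of $Y$ along row $i$, whose total is $b_i$, and compare the values of $X$ in rows $i$ and $1$ through the vertical edges. This shows that $|(B\tilde d-b)_i|$ is at most twice the sum of all violations. There are $2n^2$ edges, so Lemma 4.1(a) gives

$$
\|B\tilde d-b\|\le Cn^{3/2}\delta^{-1}\mathcal E(u)^{1/2}\le Cn^3\delta^{-1}\|B^{-1}\|\,\|b\|.\qquad∎
$$

**Remark 4.6.** Real matrices with condition number $n^{O(1)}$ reduce to this case. Round a multiple of the matrix to integers with $L=O(\log n)$ bits, which suffices for iterative refinement. For $0\le l<L$, introduce unknowns $z_{jl}=2^ld_j$ and two copies of their negatives through

$$
z_{jl}+z'_{jl}=0,\qquad z_{jl}+z''_{jl}=0,\qquad z_{j,l+1}+z'_{jl}+z''_{jl}=0,
$$

omitting the last equation for $l=L-1$. Write the original equations bit by bit, using $z$ for positive entries and $z'$ for negative ones. The result is a $0/1$ matrix of order $3nL$. Eliminating the auxiliary unknowns shows that its inverse has norm $n^{O(1)}$.

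*Proof of Theorem 2.2.* By Theorem 3.2, there is an obstruction with $m=N^2$ layers and strength at least $\kappa^{1/C_N}/4$. Apply Theorems 4.2 and 4.3 for the first two parts, and Lemma 3.6 with Theorem 4.5 for the third. Take $\gamma$ sufficiently small in terms of $N$. ∎

## 5. Bounds for particular coefficients

### 5.1. Lognormal coefficients

The exponent in Theorem 2.2 depends on $N$. For the model of Example 2.1, a direct construction avoids this loss.

**Theorem 5.1.** *For all $\sigma>0$ and $p\ge1$,*

$$
\delta_1(\mathcal W_{\sigma,p})\ge C^{-1}\exp\big(\min\{\sigma\sqrt p,\,p\}/C\big).
$$

*Mean-based preconditioning gives a condition number of at most $e^{4\sigma\sqrt p}$.*

*Proof.* The orthonormal Hermite polynomials satisfy $\psi_k'=\sqrt k\,\psi_{k-1}$. So $\mathcal D=p^{-1/2}\,d/d\xi$ is a contraction on the polynomials of degree at most $p$. The shift by $b$ is $\exp(b\sqrt p\,\mathcal D)$. Hence

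$$
e^{-2|b|\sqrt p}I\le W_b\le e^{2|b|\sqrt p}I, \tag{5.1}
$$

which proves the second assertion.

*Representation.* Every polynomial of degree at most $p$ has the form $g(\mathcal D)\psi_p$, where the real power series $g(\zeta)=\sum g_k\zeta^k$ is determined modulo $\zeta^{p+1}$. Write $|g|_b$ for its $W_b$-norm. The shift by $b$ multiplies $g$ by $e^{b\sqrt p\,\zeta}$, and

$$
|g|_0^2=\sum_{k\le p}w_kg_k^2,\qquad w_k=\prod_{i<k}(1-i/p).
$$

We have $w_k\le1$, and $w_k\ge e^{-k^2/p}$ for $k\le p/2$. Let $\|\cdot\|$ be the $\ell^2$-norm of the Taylor coefficients, and let $T_r$ denote truncation to degree $r\le p/2$. For entire $g$,

$$
e^{-r^2/(2p)}\|T_r(e^{b\sqrt p\,\zeta}g)\|\le|g|_b\le\max_{|\zeta|=1}|e^{b\sqrt p\,\zeta}g(\zeta)|. \tag{5.2}
$$

Put $L=\min\{\sigma\sqrt p,\,p/C_1\}$, with a large absolute constant $C_1$. Since $\delta_1\ge1$, we may assume that $L$ is large. Set $r=\lceil50L\rceil$. The choice of $C_1$ ensures that $r\le p/2$ and $e^{r^2/(2p)}\le e^{0.001L}$. We use the three parameters $b=0$ and $b=\pm L/\sqrt p$, labelled $0$ and $\pm$.

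*The vectors.* With $\mu=3L/8$, let

$$
G(\zeta)=\sqrt{\mu/\pi}\int_0^\infty e^{-\mu(\zeta+s)^2}ds .
$$

Then $G(\zeta)+G(-\zeta)=1$, and $|G(\zeta)|\le\frac12e^{-\mu\operatorname{Re}\zeta^2}$ for $\operatorname{Re}\zeta\ge0$. Let $|\zeta|=1$ and $x=\operatorname{Re}\zeta$. If $x\ge0$, then

$$
Lx-\mu(2x^2-1)\le\mu+L^2/(8\mu)=17L/24 .
$$

If $x\le0$, then $|e^{L\zeta}G(\zeta)|\le1+e^\mu/2$. By (5.2), the vectors $v_0=1$ and $v_\pm=-G(\pm\zeta)$, whose sum is zero, satisfy

$$
|v_0|_0=1,\qquad|v_\pm|_\pm\le2e^{0.71L}. \tag{5.3}
$$

*The functionals.* Consider the positively oriented rectangle with vertices $\pm\frac34\pm\frac35i$. It lies in $|\zeta|\le0.961$. Let $\gamma_+$ and $\gamma_-$ be its right and left sides, and put

$$
h(\zeta)=\exp\big(L(\zeta^2+\zeta^4)/100\big).
$$

On the horizontal sides, $\operatorname{Re}(\zeta^2+\zeta^4)=x^4-1.16x^2-0.2304$, so $|h|\le e^{-0.0023L}$. On $\gamma_\pm$, we have $|e^{\mp L\zeta}h|\le e^{-0.73L}$. Define

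$$
\varphi_\pm(g)=\frac1i\int_{\gamma_\pm}T_r(e^{\pm L\zeta}g)\,e^{\mp L\zeta}h\,d\zeta,\qquad\varphi_0=-\varphi_+-\varphi_- .
$$

These functionals are real and depend only on $T_rg$. By (5.2) and the Cauchy–Schwarz inequality,

$$
|\varphi_\pm(g)|\le Ce^{-0.729L}|g|_\pm. \tag{5.4}
$$

To estimate $\varphi_0$, we may take $g=T_rg$, so that $\|g\|\le e^{0.001L}|g|_0$. Omitting $T_r$ from the integrals changes them by at most $C\,0.961^re^L\|g\|\le Ce^{-L/2}\|g\|$. After this change, $\varphi_++\varphi_-$ is $1/i$ times the integral of $gh$ over the vertical sides. Cauchy's theorem moves this integral to the horizontal sides. Thus

$$
|\varphi_0(g)|\le Ce^{-0.0013L}|g|_0. \tag{5.5}
$$

In the same way, moving $\gamma_+$ to the imaginary axis gives

$$
\varphi_+(v_0)=\int_{-3/5}^{3/5}e^{L(y^4-y^2)/100}dy+O(e^{-0.0023L})\ge c/\sqrt L .
$$

Together with (5.3)–(5.5), formula (3.3) yields strength at least $cL^{-1/2}e^{0.0013L}$. ∎

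For $K>1$ parameters and a coefficient depending only on $\xi_1$, the local matrices are block-diagonal and contain the univariate matrix as a block. The theorem therefore holds for complete and for tensor product polynomials.

So far we have used a deterministic factor $a_0(x)$ of high contrast. A second Gaussian parameter makes it unnecessary.

**Corollary 5.2.** *Fix $\sigma>0$, and consider*

$$
a(x,\xi)=\exp\big(b_1(x)\xi_1+b_2(x)\xi_2\big),\qquad b_1^2+b_2^2\le\sigma^2,
$$

*with tensor product Hermite polynomials of degree $p\ge p_0(\sigma)$.*

1. *In the worst case, both the best one-round condition number and the least number of steps that halves the energy error lie between $e^{c\sigma\sqrt p}$ and $e^{C\sigma\sqrt p}$.*
2. *Suppose all these systems can be solved to relative energy error $\varepsilon$ in $N_{\rm FE}^\alpha(p\log(1/\varepsilon))^{O(1)}$ operations, including set-up, with $\alpha\ge1$. Then dense $n\times n$ systems of condition number $n^{O(1)}$ can be solved in $n^{2\alpha}(\log n)^{O(1)}\log(1/\varepsilon)$ operations.*

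*Proof.* The upper bounds follow from (5.1) with mean-based preconditioning.

For the lower bounds, apply Theorem 5.1 and Lemma 3.6 with $m=1$ and $\sigma_1=\sigma/41$. The obstruction has contrast at most $e^{16\sigma_1\sqrt p}$. After a common scaling, every local matrix of the realized networks has the form $tW_{b_1}$ with $|b_1|\le\sigma_1$ and $|\log t|\le20\sigma_1\sqrt p$.

Put $\theta=\sqrt p/4$, and choose $b_2=\beta$ with $e^{2\theta\beta}=t$. Then $|\beta|\le40\sigma_1$, so $b_1^2+b_2^2\le\sigma^2$. For large $p$, also $|\beta|\le\theta$. The new local matrix is $\widehat W=e^{(b_1^2+\beta^2)/2}W_{b_1}\otimes W_\beta$.

Define the polynomial $\phi$ and the functional $\omega$ by

$$
\phi=e^{-\theta^2/2}\sum_{j\le p}\frac{\theta^j}{\sqrt{j!}}\psi_j,\qquad\omega(u)=\frac{\mathbb E\,u(\xi+\theta)}{\mathbb E\,\phi(\xi+\theta)} .
$$

The untruncated series equals $e^{\theta\xi-\theta^2}$, whose $L^2$-norm after a shift by $\beta$ is $e^{\theta\beta}$. By (5.1) and $j!\ge(j/e)^j$, the shifted tail has norm at most

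$$
\sum_{j>p}\frac{\theta^j}{\sqrt{j!}}e^{|\beta|\sqrt j}\le\sum_{j>p}(e^{3/4}/4)^j\le2e^{-p/16}\le2e^{\theta\beta}.
$$

Markov's inequality for a Poisson variable of mean $p/16$ gives $\mathbb E\,\phi(\xi+\theta)\ge e^{\theta^2/2}/2$. A Gaussian change of variables and the Cauchy–Schwarz inequality give $|\mathbb E\,u(\xi+\theta)|\le e^{(\theta-\beta)^2/2}|u|_{W_\beta}$. Hence

$$
\omega(\phi)=1,\qquad|\phi|_{W_\beta}\le3\sqrt t,\qquad\sqrt t\,|\omega(u)|\le2e^{\beta^2/2}|u|_{W_\beta}.
$$

The maps $R=I\otimes\phi$ and $\Pi=I\otimes\omega$ do not depend on the element. They satisfy

$$
\Pi R=I,\qquad R^T\widehat WR\le C_\sigma tW_{b_1},\qquad\Pi^T(tW_{b_1})\Pi\le C_\sigma\widehat W .
$$

Thus Lemma 4.1 and the bound on $\mathcal E(g)$ in Theorem 4.5 hold for the new coefficient. We only have to replace $v_i,X,Y$ by $Rv_i,X\Pi,Y\Pi$ and allow the constants to depend on $\sigma$. The phases are unchanged. Section 4 uses no other properties of the matrix, so its three theorems carry over. This proves the first part.

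For the second part, choose $p=O(\log^2n)$ large enough for Theorem 4.5, and use Remark 4.6 and iterative refinement. ∎

The fastest known solvers for general dense systems rely on fast matrix multiplication; see the discussion in [4]. Nested dissection [7] brings those solvers to planar meshes. The second part of the corollary shows that a nearly linear lognormal solver would have to solve dense systems in nearly quadratic time.

### 5.2. Examples

**Example 5.3 (a sharp affine case).** In Example 3.1, mean-based preconditioning gives a condition number of at most $(2-\eta)/\eta$. This is the bound of [5, Section 4.1] for linear polynomials. By Theorems 4.2 and 4.3, every one-round preconditioner has a worst-case condition number of at least $c/\eta$, and every method needs at least $c/\sqrt\eta-1$ steps. Mean-based conjugate gradients are therefore optimal up to an absolute constant. For $\xi_k=\pm1$ with equal probabilities, these problems are uniformly elliptic and satisfy $\sum_k|a_k|\le(1-\eta)a_0$, where $a_k=a_0\alpha_k$.

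**Example 5.4 (lognormal coefficients, fixed degree).** Let $p\ge1$ and $\sigma\ge1$, and write $u(\xi)=U(\xi/\sigma)$. Up to constants depending on $p$,

$$
|u|^2_{W_{\sigma\beta}}\asymp\sum_{j\le p}\sigma^{-2j}U^{(j)}(\beta)^2 .
$$

Take $\beta=-1,1,0$ for $P_1,P_2,P_3$, and, in the variable $w=\xi/\sigma$, put

$$
v_3=w^p,\qquad v_2=(-1)^p(w-1)/2,\qquad\varphi_1(U)=(-1)^pU(-1),\qquad\varphi_2(U)=-U(1).
$$

The zero sums determine $v_1$ and $\varphi_3$. Then $v_1(-1)=v_2(1)=0$, and $\varphi_3$ involves only derivatives of order less than $p$ at $0$. All three products in (3.3) are $O(1/\sigma)$, while $|\varphi_1(v_2)|=1$. Hence $\delta_1\ge c_p\sigma$. For no degree $p\ge1$ is a method based on deterministic solves robust in the variance.

**Example 5.5 (log-uniform coefficients).** Let $a=a_0(x)e^{b(x)\xi}$ with $\xi$ uniform on $[-1,1]$. Use the Bernstein basis $(1-\xi)^j(1+\xi)^{p-j}$, and scale the local matrix to unit diagonal. The result is positive definite and continuous in $b$.

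As $b\to+\infty$, the substitution $s=b(1-\xi)$ shows that it converges to the normalized Gram matrix of $1,s,\dots,s^p$ for the weight $e^{-s}$ on $(0,\infty)$. The limit $b\to-\infty$ is symmetric. Both limits are positive definite, so $\kappa_*<\infty$ even when $b$ is unrestricted. Tensor products give the same conclusion for several parameters. In contrast to the lognormal case, block-diagonal preconditioning in this basis is robust in the variance for each fixed stochastic space.

## 6. Conclusion

For a fixed stochastic space, the element-wise quantity $\kappa_*$ determines, up to a power, the best one-round condition number and the number of deterministic solves that any method needs. When it is large, the systems also encode general dense linear algebra. For lognormal coefficients, the growth $\exp(\Theta(\sigma\sqrt p))$ is a property of the discretization and cannot be removed by a better arrangement of deterministic solves.

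These are worst-case results. They use discontinuous coefficients and parameter-dependent right-hand sides, and the bound on steps uses a periodic strip. They do not exclude robust methods for spatially smooth fields. The constants in Theorem 5.1 are far from optimal, and we do not know whether the exponent in Theorem 3.2 can be made independent of $N$.
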